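\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{|0\rangle}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cp}{\mathrm{c}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem-non}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A Growth Gap for Large $N$ Limits of Vertex Operator Algebras}
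\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which spectra occur in large $N$ limits of unitary vertex operator algebras that factorize. We prove that such a limit either has finitely many generators, or has a generator in every interval of weights of some fixed length. The logarithm of the number of states of weight $n$ is therefore either $O(n^{1/2})$ or at least of order $n^{2/3}$, and both exponents are attained. Nothing is assumed about how the structure constants scale with $N$. We identify the families below the threshold, and deduce that in a theory with a unique stress tensor, no currents and light matter, one higher spin field forces an infinite tower of them. Our main tool holds at any coupling: a unitary vertex algebra is determined by the three point functions of its generators.
\end{abstract}

\maketitle

\section{Introduction}
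This article is about the spectra that can arise as large $N$ limits of vertex operator algebras (VOAs). Gem\"unden and Keller \cite{GK22} set up a framework for such limits, in which a sequence of unitary VOAs $V^N$ converges to a unitary M\"obius vertex algebra (VA) $V^\infty$. They showed that if the limit factorizes, then it is a tensor product of generalized free fields,
\[
V^\infty\cong\bigotimes_{h\geq1}(F^h)^{\otimes N_h}\ ,
\]
where $F^h$ has a single generator of weight $h$. Every choice of the numbers $N_h$ gives a unitary VA. We ask which of these VAs are limits of VOAs.

The question comes from the AdS/CFT correspondence. Factorization is the basic requirement on a family of holographic conformal field theories, and $N_h$ is the number of massless fields of spin $h$ in the dual theory. The conformal vector of $V^N$ says that these fields are coupled to gravity. We are thus asking which collections of higher spin fields can live in a unitary theory of quantum gravity on $AdS_3$.

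The known examples fall into a few classes, which can be told apart by the growth of $\log\dim V^\infty_{(n)}$. The Virasoro algebra and the principal $W$-algebras have finitely many generators and grow like $n^{1/2}$. Vector models such as those of \cite{GG11} have one generator for each spin, or each even spin, and grow like $n^{2/3}$. Symmetric orbifolds and their relatives grow much faster \cite{BKM15,KM19}. It is natural to wonder if there is anything between the first two classes, such as a theory with a sparse infinite set of spins. Our first main result, theorem~\ref{thm:tower}, says that there is not.

\begin{theorem-non}
Let $V^\infty$ be a factorizing limit of unitary VOAs of CFT type. Then either $\sum_hN_h<\infty$, or there is a $K$ such that among any $K$ consecutive positive integers there is an $h$ with $N_h>0$. In the second case $\log\dim V^\infty_{(n)}\geq\epsilon n^{2/3}$ for some $\epsilon>0$ and all large $n$.
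\end{theorem-non}

In the second case we say that the limit \emph{has a tower}. The theorem assumes no particular construction of the $V^N$. It also does not assume that they lie in a continuous family or have a $1/N$ expansion. This is the main difficulty: different structure constants may tend to zero at unrelated rates, and a priori heavier and heavier fields could be more and more strongly coupled.

For a limit without a tower, theorem~\ref{thm:finite} shows that the light fields of $V^N$ generate a tensor product of a current algebra and principal $W$-algebras. We use this to obtain our second main result, theorem~\ref{thm:matter}. It is a two dimensional counterpart of the theorem of Maldacena and Zhiboedov \cite{MZ13} that one higher spin current implies infinitely many.

\begin{theorem-non}
Suppose in addition that $N_1=0$ and $N_2=1$, and that $V^N$ has a unitary module whose lowest weight is positive and $o(c_N)$, where $c_N$ is the central charge. If $N_h>0$ for one $h>2$, then $V^\infty$ has a tower.
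\end{theorem-non}

The proofs rest on a result that involves no limit. By the \emph{generators} of a unitary VA we mean the vectors that are orthogonal to the vacuum, to all derivatives and to all normally ordered products. In physics language these are the single-trace operators. Theorem~\ref{thm:cubic} states:

\begin{theorem-non}
A unitary VA of CFT type is determined up to isomorphism by the two and three point functions of its generators.
\end{theorem-non}

For non-chiral theories, solutions of crossing at large $N$ contain free contact terms \cite{HPPS09}. The theorem says that chiral theories have no such freedom. A quantitative version shows that a sequence converges to a factorizing limit if and only if the number of generators of each weight stabilizes and their three point functions tend to zero.

Let us describe the relation to earlier work. The idea of extracting a Lie algebra from the vacuum preserving modes is due to Bowcock and Watts \cite{BW92}; see also \cite{FOT93}. They considered $W$-algebras that are finitely generated, exist for a range of $c$, and whose structure constants scale with prescribed powers of $c$. They showed that the Lie algebra is reductive, and asked if it determines the $W$-algebra. In our setting, finite generation and the scaling are conclusions. That unitarity disfavors non-principal $\slt$ embeddings was observed in \cite{CHL12}. Perlmutter \cite{Per16} argued from the chaos bound that finitely many higher spin currents are incompatible with light matter, and the corresponding unitarity bound for $W_N$ was obtained in \cite{ACHMP18}. For cohomological approaches to deformations of free fields and to quantization, see \cite{BDSK21,BN26}.

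Section~\ref{s:setup} fixes the setup, and section~\ref{s:cubic} treats three point functions. In section~\ref{s:wedge} we derive estimates for vacuum preserving modes, which we use in section~\ref{s:gaps} to prove the first theorem. Sections~\ref{s:W} and~\ref{s:below} discuss $W$-algebras and the limits without a tower.

\section{Large \texorpdfstring{$N$}{N} limits and their generators}\label{s:setup}

\subsection{Unitary vertex algebras}
By a \emph{unitary VA} we mean a unitary M\"obius vertex algebra $V=\bigoplus_{n\geq0}V_{(n)}$ with finite dimensional weight spaces and $\dim V_{(0)}=1$ \cite{RTT22}. The vectors fixed by the PCT involution form a real VA, on which the invariant bilinear form $(\,,)$ is positive definite. We always work with this real form, so all vector spaces are real unless stated otherwise.

For $a$ of weight $h=h_a$ we write $Y(a,z)=\sum a_nz^{-n-h}=\sum a_{(n)}z^{-n-1}$. For $h\geq1$ let $Q_h$ be the space of quasiprimaries of weight $h$. Together with their derivatives and $\vac$ they span $V$, and
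\[
(a_nu,v)=(-1)^h(u,a_{-n}v)\ ,\qquad [L_k,a_n]=((h-1)k-n)a_{n+k}\qquad (a\in Q_h,\ |k|\leq 1)\ .
\]
The three point function of quasiprimaries is fixed by the \emph{coupling}
\[
C(a,b,c):=(c,a_{h_b-h_c}b)\ ,
\]
which changes at most by a sign when the arguments are permuted.

Subalgebras are always assumed stable under $L_{\pm1}$. We use the following standard facts \cite{FZ92,DL14,CKLW18}. A unitary VA is simple. A subalgebra of a unitary VOA $(V,\omega)$ has its own conformal vector $\omega'$. The kernels of $L_0'=\omega'_0$ and of $L_0-L_0'$ are commuting subalgebras, with conformal vectors $\omega-\omega'$ and $\omega'$. The subalgebra generated by $V_{(1)}$ is a tensor product of a Heisenberg VOA and simple affine VOAs at positive integer levels; we call such a VOA a \emph{current algebra}.

\subsection{Generators}
Let $C_1(V)$ be the span of all $L_{-1}a$ and $a_{(-1)}b$ with $a,b$ of positive weight. We call its elements \emph{composite}.

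\begin{defn}
The space of \emph{generators} $P(V)$ is the orthogonal complement of $\R\vac+C_1(V)$.
\end{defn}

Generators are quasiprimary. Given a homogeneous ordered orthonormal basis of $P(V)$, the ordered products of creation modes of basis vectors, applied to $\vac$, span $V$ \cite{KL99,Li04}. We call these vectors \emph{monomials}. Those other than $\vac$ and the generators themselves span $C_1(V)$. For a vector $a$ of positive weight we write $a=a_P+a_\cp$ for its generator and composite parts.

Two consequences of the definition will be used often. If $p$ is a generator, $a,b$ are quasiprimaries of positive weight and $J\in V_{(1)}$, then
\begin{equation}\label{extremal}
C(a,b,p)=0\quad\text{if }h_p\geq h_a+h_b\ ,\qquad\qquad J_np=0\quad\text{if }n\geq1,\ h_p\geq2\ .
\end{equation}
In particular, three generators can only couple if their weights satisfy the strict triangle inequalities.

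\subsection{Factorizing limits}
We say that unitary VAs $V^N$ \emph{converge} to a unitary VA $V^\infty$ if, for every $n$ and all large $N$, there are isomorphisms $V^N_{(n)}\cong V^\infty_{(n)}$ under which the structure constants and the bilinear forms converge. This includes the VA-limits of \cite{GK22} whose connecting maps are compatible with the unitary structure.

Let $P=\bigoplus_{h\geq1}P_h$ be a graded Euclidean space with $\dim P_h=N_h<\infty$. The generalized free field algebra $F(P)=\bigotimes_h(F^h)^{\otimes N_h}$ is generated by quasiprimaries $p\in P_h$ with
\[
[p_m,q_n]=\psi_h(m)(p,q)\delta_{m+n,0}\ ,\qquad \psi_h(m):=(-1)^h\binom{m+h-1}{2h-1}\ .
\]
Its monomials form a basis, and its space of generators is $P$. A limit \emph{factorizes} if it is of the form $F(P)$; see \cite[Section 6]{GK22}.

\begin{defn}
A sequence of unitary VAs is \emph{marked} by $P$ if for every $h$ and all large $N$ we are given an isometry $P(V^N)_h\cong P_h$, and if all couplings of three generators tend to $0$.
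\end{defn}

\begin{lem}\label{lem:mark}
A sequence that converges to $F(P)$ can be marked by $P$.
\end{lem}
\begin{proof}
By semicontinuity of the rank, $\dim C_1(V^N)_{(h)}\geq\dim C_1(F(P))_{(h)}$ for large $N$, so that $\dim P(V^N)_h\leq N_h$. If equality holds in all lower weights, then it holds in weight $h$, since otherwise there would be too few monomials to span $V^N_{(h)}$. Hence $C_1(V^N)_{(h)}$ converges to $C_1(F(P))_{(h)}$, and $P(V^N)_h$ converges to $P_h$. We pick isometries that converge to the identity. The couplings then converge to those of $F(P)$, which vanish.
\end{proof}

\section{Three point functions}\label{s:cubic}

\subsection{Correlation functions of generators}
For generators $p^1,\dots,p^n$ of weights $h_1,\dots,h_n$, consider the correlation function
\[
G=(\vac,Y(p^1,z_1)\cdots Y(p^n,z_n)\vac)\ .
\]
We call $w=\sum h_i$ its \emph{total weight}. $G$ is a translation invariant rational function, homogeneous of degree $-w$, and it does not depend on the order of the fields. Its only poles are at $z_i=z_j$, of order at most $h_i+h_j$, and it is $O(z_i^{-2h_i})$ as $z_i\to\infty$. It has one further property, for every numbering of the points, as soon as $n\geq3$:
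\begin{itemize}
\item[$(*)$] If we set $z_1=0$ and expand in $|z_2|>\dots>|z_n|$, no term $\prod_{k\geq2}z_k^{-m_k-h_k}$ with all $m_k\geq h_k$ appears.
\end{itemize}
Indeed, the coefficient of this term is $\pm(p^n_{-m_n}\cdots p^2_{-m_2}\vac,p^1)$, and the first vector is composite. Let $R$ be the finite dimensional space of rational functions with all these properties. We call a pair $\{i,j\}$ \emph{light} if $h_i+h_j\leq w/2$, and \emph{heavy} otherwise.

\begin{lem}\label{lem:star}
Let $n\geq4$. If $D\in R$ is regular at $z_i=z_j$ for all light pairs, then $D=0$.
\end{lem}
\begin{proof}
If some index $i$ lies in no heavy pair, then $D$ is a polynomial in $z_i$ that vanishes at infinity, so $D=0$. Otherwise the heavy pairs form a graph on $n\geq 4$ vertices without isolated vertices, in which any two edges meet. Such a graph is a star, say with center $1$. At $z_1=0$, $D$ is then a Laurent polynomial in $z_2,\dots,z_n$. Because of the decay at infinity, all its terms are of the form excluded by $(*)$.
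\end{proof}

\subsection{Reconstruction}
\begin{thm}\label{thm:cubic}
Let $V$ and $\tilde V$ be unitary VAs. Any graded isometric isomorphism $P(V)\to P(\tilde V)$ that preserves the couplings of generators extends to an isomorphism $V\to\tilde V$.
\end{thm}
\begin{proof}
We show by induction on $w$ that the correlation functions $G$ and $\tilde G$ of generators agree. For $n\leq3$ this is the assumption. For $n\geq4$ it is enough, by lemma~\ref{lem:star}, to compare the polar parts at a light pair, say $\{1,2\}$. The polar part of $G$ is
\begin{equation}\label{polar}
\sum_{j\geq0}(z_1-z_2)^{-j-1}\big(\vac,Y(p^1_{(j)}p^2,z_2)Y(p^3,z_3)\cdots Y(p^n,z_n)\vac\big)\ .
\end{equation}
The vector $X=p^1_{(j)}p^2$ has weight $d<h_1+h_2\leq w/2$. It equals a combination $\sum x_uu$ of monomials of weight $d$ if and only if
\begin{equation}\label{gram}
\sum_u(u',u)x_u=(u',X)\qquad\text{for all monomials $u'$ of weight $d$}\ .
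\end{equation}
The numbers $(u',u)$ and $(u',X)$ are Laurent coefficients of correlation functions of total weight at most $2d$ and $d+h_1+h_2$. Both bounds are smaller than $w$. By induction the system (\ref{gram}) is the same for $V$ and $\tilde V$, and we can use the same solution $x$ for both. Finally, a correlation function with an insertion of $Y(u,z_2)$ is an iterated residue of the one in which the generators making up $u$ are inserted separately. In (\ref{polar}) the latter has total weight at most $d+w-h_1-h_2<w$. So the polar parts agree.

All inner products between products of modes of generators applied to $\vac$ now agree. Since the forms are definite, mapping each such vector in $V$ to the corresponding vector in $\tilde V$ is well-defined and bijective. It intertwines the generating fields, and is thus an isomorphism.
\end{proof}

The same argument gives an estimate near a free field algebra.

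\begin{prop}\label{prop:lip}
Let $V^N$ and $\tilde V^N$ be marked by $P$, and let $\delta_w$ be the largest difference between their couplings of three basis vectors of $P$ of total weight at most $w$. Then their correlation functions of total weight at most $w$ differ by $O(\delta_w)$. In particular, every marked sequence converges to $F(P)$.
\end{prop}
\begin{proof}
We use induction on $w$, for all pairs of marked sequences at once. Comparing with the constant sequence $F(P)$, we see that the Gram matrices in (\ref{gram}) converge to the invertible Gram matrix of $F(P)$. The solutions $x$ for $V^N$ and $\tilde V^N$ are therefore bounded and differ by $O(\delta_w)$, and the same holds for the polar parts (\ref{polar}). By lemma~\ref{lem:star}, taking polar parts at light pairs is an injective linear map on the fixed finite dimensional space $R$. Hence $G-\tilde G=O(\delta_w)$.

It follows that for large $N$ the monomials of any given weight form a basis. The structure constants in this basis are obtained from correlation functions by inverting Gram matrices, so they converge to those of $F(P)$.
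\end{proof}

Together with lemma~\ref{lem:mark}, this is the criterion for factorization mentioned in the introduction. From now on we identify $V^N_{(n)}$ with $F(P)_{(n)}$ using the monomial bases, and we write $|\cdot|$ for a fixed norm on any finite dimensional space. The proof shows that any given structure constant of $V^N$ and $\tilde V^N$ differs by $O(\delta_w)$ for a suitable $w$.

\section{The wedge algebra}\label{s:wedge}

\subsection{Wedge modes}
For $a\in Q_s$, $b\in Q_t$ and $1\leq h<s+t$, define $a*_hb\in Q_h$ by $(c,a*_hb)=C(a,b,c)$. The Lie algebra of modes of $V$ has a basis consisting of a central element and the symbols $a_m$, where $a$ runs over a basis of quasiprimaries. Its bracket is
\begin{equation}\label{bracket}
[a_m,b_n]=\sum_{h}\pi^h_{st}(m,n)\,(a*_hb)_{m+n}+\psi_s(m)(a,b)\delta_{m+n,0}\ ,
\end{equation}
with universal polynomials $\pi^h_{st}$ \cite{Bow91}, \cite[Section 1]{FOT93}.

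The modes $a_m$ with $|m|<s$ are called \emph{wedge modes}. They span the irreducible $\slt$-module $S_s$ of dimension $2s-1$, and $\psi_s(m)$ vanishes on them. On wedge modes, $\pi^h_{st}$ is a non-zero multiple of the Clebsch--Gordan map $S_s\otimes S_t\to S_h$ if $|s-t|<h<s+t$, and it is zero otherwise. We write $a*b$ for the sum of the $a*_hb$ over this range. The wedge modes thus form a Lie algebra
\[
\fw=\bigoplus_hQ_h\otimes S_h\ ,
\]
and every wedge mode of a component of $a*b$ is a universal linear combination of brackets of wedge modes of $a$ and $b$. On $\fw$ we define the symmetric form
\[
\beta(a_m,b_n):=-\psi_s'(m)(a,b)\delta_{m+n,0}=(-1)^m\frac{(s-1+m)!\,(s-1-m)!}{(2s-1)!}(a,b)\delta_{m+n,0}\ .
\]
It is $\slt$-invariant and positive definite on zero modes. Every $\slt$-submodule of $\fw$ has the form $\bigoplus Q'_h\otimes S_h$, and is therefore non-degenerate.

\begin{lem}
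The form $\beta$ is invariant under $\fw$.
\end{lem}
\begin{proof}
The central term in (\ref{bracket}) is a $2$-cocycle $\Psi$ that vanishes if one argument is a wedge mode. For a wedge mode $x$ of index $k$ and all $m\in\Z$ we therefore have
\[
\Psi([x,a_m],b_{-k-m})+\Psi(a_m,[x,b_{-k-m}])=0\ .
\]
This is a polynomial identity in $m$, whose two terms contain the factors $\psi_t(k+m)$ and $\psi_s(m)$. We differentiate it at a value of $m$ for which $a_m$ and $b_{-k-m}$ are wedge modes. Both factors vanish there, so the effect is to replace $\Psi$ by $-\beta$.
\end{proof}

Let $\fp=\bigoplus\fp_h$, with $\fp_h=P(V)_h\otimes S_h$, be the span of the wedge modes of generators. In general it is not a subalgebra. Splitting the Jacobi identity of $\fw$ into generator and composite parts gives
\begin{equation}\label{jacobi}
\sum_{\rm cyc}\beta([x,y]_P,[z,v]_P)=-\sum_{\rm cyc}\beta([x,y]_\cp,[z,v]_\cp)\ ,
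\end{equation}
where the sums run over cyclic permutations of $x,y,z$.

\subsection{Estimates}
Now let $V^N$ be marked by $P$. Vectors are allowed to depend on $N$, and $\lesssim$ means an inequality up to a constant independent of $N$. We write $\asymp$ if it holds in both directions. For a quasiprimary $a$, let $\|a\|_E$ be the maximum of $|(u,a_mv)|$ over all wedge modes $a_m$ and all monomials $u,v$ of weight at most $E$. For a sum of quasiprimaries of different weights we take the maximum over the components.

\begin{lem}\label{lem:est}
Let $x\in P_s$ and $y\in P_t$.
\begin{enumerate}
\item $\|x\|_E\lesssim\max|C(x,p,q)|$, where $p,q$ run over basis vectors of $P$ of weight at most $E+s$. In particular $\|x\|_E=o(|x|)$.
\item If $E\geq2s+t$, then $|(x*y)_\cp|\lesssim\|x\|_E\|y\|_E+\|(x*y)_P\|_E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We can assume that $(x,x)=1$. Let $x'$ be the unit generator of $F^s$. The sequence $V^N\otimes F^s$ is marked by $P\oplus\R x'$. We get a second marking by composing with the reflection that exchanges $x$ and $x'$. All couplings of $x'$ vanish, so the couplings in the two markings differ by terms $C(x,p,q)$. The matrix element $(u,x_mv)$ is a coefficient of a correlation function of total weight at most $w=2E+s$. In the second marking it is zero, because the wedge modes of $x'$ act as zero. The claim follows from proposition~\ref{prop:lip}, since by (\ref{extremal}) a non-zero coupling of total weight at most $w$ only involves weights below $w/2$.

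(2) We first show that $|Z|\lesssim\|Z\|_h$ for composite $Z\in Q_h$. If not, a subsequence of normalized vectors converges to a non-zero composite quasiprimary $Z$ of $F(P)$ with $\|Z\|_h=0$. As $Z$ is orthogonal to derivatives but not to itself, $(Z,a_{(-1)}b)\neq0$ for some $a,b$ of positive weight. Writing $a$ and $b$ in terms of derivatives of quasiprimaries, we find quasiprimaries $a',b'$ of positive weight with $h_{a'}+h_{b'}\leq h$ and $C(a',b',Z)\neq0$. Up to a sign this coupling is $(a',Z_rb')$ with $r=h_{b'}-h_{a'}$. Since $|r|<h$, this is a contradiction.

Next take $|s-t|<h<s+t$ and monomials $u,v$ of weight at most $h$. For wedge modes we have
\[
(u,[x_m,y_n]v)=\pm(x_{-m}u,y_nv)\pm(y_{-n}u,x_mv)\ ,
\]
and $x_{-m}u$ and $x_mv$ have weight at most $E$. Hence $\|x*_hy\|_h\lesssim\|x\|_E\|y\|_E$. Now apply the first step to $Z=x*_hy-(x*_hy)_P$.
\end{proof}

\section{Gaps in the spectrum}\label{s:gaps}
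We say that $P$ \emph{has a tower} if there is a $K$ such that among any $K$ consecutive positive integers there is an $h$ with $P_h\neq0$. Otherwise there are gaps of any given length at arbitrarily large weight.

Throughout this section $V^N$ is a sequence of unitary VOAs marked by a space $P$ \emph{without} a tower. Our goal is to show that $P$ is finite dimensional. To avoid passing to subsequences we fix a non-principal ultrafilter on $\N$. Limits, estimates and the phrase `for large $N$' refer to it; the previous sections apply verbatim. Bounded sequences of vectors then have limits, and so do sequences of graded subspaces. We define
\[
g=g_N:=\max|C(p,q,r)|\ ,
\]
where $p,q,r$ run over homogeneous unit generators of weight at most $2$, and we put $g=0$ if there are none.

\subsection{The size of the couplings}
We need one fact about finite dimensional Lie algebras.

\begin{lem}\label{lem:lie}
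Let $\fq\subset\fp$ be a finite dimensional $\slt$-submodule, and $\fl\subset\so(\fq,\beta)$ a subalgebra normalized by $\slt$. Then $\fl$ acts completely reducibly on $\fq$, and the action of $\slt$ on $\fl$ is induced by a homomorphism $\slt\to\fl$.
\end{lem}
\begin{proof}
Let $\hat\fl$ be the sum of $\fl$ and the image of $\slt$. Every $\hat\fl$-submodule of $\fq$ is non-degenerate, so it has an invariant complement. Hence $\hat\fl$ is reductive, and its center acts semisimply \cite[I.6.5]{Bou}. The ideal $\fl$ is then a direct summand with the same properties, and the homomorphism is given by projecting onto it.
\end{proof}

The following proposition is the key step. It shows that the heavy fields cannot be more strongly coupled than the fields of weight at most two.

\begin{prop}\label{prop:uniform}
Every coupling of three generators is $O(g)$.
\end{prop}
\begin{proof}
Fix $s\geq2$. We use two gaps, the second of which is long compared to the position of the first. Choose $H\geq s$, and then $H'\geq H$ as large as we like, such that
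\[
P_h=0\quad\text{for }H<h\leq H+s\quad\text{and for }H'<h\leq H'+3H\ .
\]
Let $\fq=\bigoplus_{h\leq H}\fp_h$ and $\fq'=\bigoplus_{h\leq H'}\fp_h$. For large $N$ the gaps imply $[\fp_h,\fq]_P\subset\fq$ for $h\leq s$, and $[\fq,\fq']_P\subset\fq'$. We thus have an $\slt$-equivariant map
\[
A:\fq\to\so(\fq')\ ,\qquad A(z)a:=[z,a]_P\ .
\]
For $y\in P_t$ with $t\leq H$, let $\gamma(y)$ be the maximum of $|C(y,p,q)|$ over basis vectors $p,q$ of weight at most $H'$. For inhomogeneous $y$ take the maximum over the components. Then $|A(y_m)|\asymp\gamma(y)$. Since $A$ is equivariant, $|A(z)|$ is comparable to the largest of the norms of $A$ on the components of $z$ of fixed weight and mode index. With $E=H'+2H$, lemma~\ref{lem:est}(1) and the second gap give
\begin{equation}\label{oneleg}
\|y\|_E\lesssim\gamma(y)\ .
\end{equation}

\emph{Step 1: $A$ approximately preserves brackets.} Let $x$ be a homogeneous generator of weight at most $s$, let $y$ be as above, and let $p$ be a basis vector of weight at most $H'$. We have $\|p\|_E=o(1)$. We also have $|(y*p)_P|\lesssim\gamma(y)$, and therefore $\|(y*p)_P\|_E=o(\gamma(y))$. Lemma~\ref{lem:est}(2) and (\ref{oneleg}) now give
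\[
|(y*p)_\cp|=o(\gamma(y))\ ,\qquad |(x*p)_\cp|=o(\gamma(x))\ ,\qquad |(x*y)_\cp|\lesssim\gamma(x)\gamma(y)+\mu\ ,
\]
where $\mu:=\gamma((x*y)_P)$. Moreover $[a,b]_\cp\to0$ for fixed $a,b\in\fq'$, since the limit is free. We apply (\ref{jacobi}) to $x_m,y_n,a,b$. By invariance of $\beta$, the result is
\[
A([x_m,y_n]_P)-[A(x_m),A(y_n)]=o\big(\gamma(x)\gamma(y)+\mu\big)\ .
\]
Taking the maximum over $m$ and $n$ shows that $\mu\lesssim\gamma(x)\gamma(y)$. By linearity we conclude that for all $z\in\fq$
\begin{equation}\label{approx}
A([x_m,z]_P)=[A(x_m),A(z)]+o\big(\gamma(x)|A(z)|\big)\ .
\end{equation}

\emph{Step 2: reduction to weight two.} Let $\epsilon_h$ be the maximum of $\gamma$ on unit vectors of $P_h$, or $0$ if $P_h=0$. Assume $\epsilon_s>0$, and let $x\in P_s$ attain it. The operators $\xi_m:=\lim A(x_m)/\epsilon_s$ span a copy of $S_s$. Let $\fl\subset\so(\fq')$ be the Lie algebra they generate, and define
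\[
\fm:=\{\lim A(z)/\epsilon_s\ :\ z\in\fq,\ |z|=O(1),\ |A(z)|=O(\epsilon_s)\}\ .
\]
This vector space contains the $\xi_m$. For $z$ as in its definition, $[x_m,z]_P/\epsilon_s$ is bounded, and it lies in $\fq$ because of the first gap. By (\ref{approx}), $\fm$ is therefore stable under brackets with the $\xi_m$. Hence $\fl\subset\fm$.

As $s\geq2$, $\slt$ acts non-trivially on $\fl$. By lemma~\ref{lem:lie}, $\fl$ is non-abelian and contains a copy of $S_2$. A non-zero vector in this copy has the form $\lim A(z)/\epsilon_s$ with $z$ bounded. By equivariance we can replace $z$ by its component in $\fp_2$. It follows that $\epsilon_s\lesssim\epsilon_2$.

\emph{Step 3: weight two.} If $\epsilon_2>0$, we repeat step 2 with $x\in P_2$ and the same $H$ and $H'$. Since $\fl$ is non-abelian, $[\xi_m,\xi_n]\neq0$ for some $m,n$, and (\ref{approx}) gives $|A([x_m,x_n]_P)|\asymp\epsilon_2^2$. Because $\Lambda^2S_2\cong S_2$, the vector $[x_m,x_n]_P$ lies in $\fp_2$, and so its norm is $O(g)$. Thus $\epsilon_2^2\lesssim g\epsilon_2$.

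We have shown that $\epsilon_s=O(g)$. Since $s\geq 2$ is arbitrary and $H'$ is arbitrarily large, this covers all couplings except those of three generators of weight one. These are $O(g)$ by definition.
\end{proof}

\subsection{The limit Lie algebra}
Assume $g>0$. By proposition~\ref{prop:uniform} we can define on $\fp$ the bracket
\[
\{x,y\}:=\lim g^{-1}[x,y]_P\ .
\]
It is not identically zero. Lemma~\ref{lem:est} gives
\begin{equation}\label{g2}
[x,y]_\cp=O(g^2)\qquad(x,y\in\fp)\ ,
\end{equation}
so the right hand side of (\ref{jacobi}) is $O(g^4)$. Therefore $\fp$ is a Lie algebra. The form $\beta$ is invariant, and $\slt$ acts by derivations.

\begin{prop}\label{prop:lie}
The Lie algebra $\fp$ is the orthogonal sum of its center and a non-zero finite dimensional semisimple ideal $\fs$. Each simple ideal of $\fs$ is either compact and contained in $\fp_1$, or it is split and $\slt$ acts on it through a principal embedding $\varphi$.
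\end{prop}
\begin{proof}
Let $\fp^{(s)}$ be the subalgebra generated by $\bigoplus_{h\leq s}\fp_h$. It lies in the space $\fq$ of the previous proof, so it is finite dimensional. By lemma~\ref{lem:lie}, applied to its adjoint action, it is reductive. Let $\fg$ be one of its simple ideals. Then $\slt$ acts on $\fg$ through a homomorphism $\varphi:\slt\to\fg$. If $\varphi=0$, then $\fg\subset\fp_1$, where $\beta$ is definite, so $\fg$ is compact.

Suppose $\varphi\neq0$. The centralizer $\fg_0$ of $\varphi(L_0)$ consists of zero modes, so $\beta$ is positive definite on it. This rules out that $\fg$ is a complex Lie algebra viewed as a real one, since every invariant form would then satisfy $\beta(ix,ix)=-\beta(x,x)$. Hence $\beta$ is a multiple of the Killing form. The multiple is positive, as both forms are positive on $\varphi(L_0)$. Choose a Cartan involution that maps $\varphi(L_0)$ to its negative. It preserves $\fg_0$, and it acts there as $-1$ because the Killing form is positive on $\fg_0$. So $\fg_0$ is abelian, and is a split Cartan subalgebra. The number of irreducible $\slt$-summands of $\fg$ is $\dim\fg_0$, which is the rank. This means that $\varphi$ is principal, and that $\fg=\bigoplus_iS_{d_i}$, where the $d_i$ are the degrees of $\fg$ \cite{Kos59}.

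The smallest degree of a simple Lie algebra is $2$. It occurs once, and consecutive degrees differ by at most $6$. If $H_0\geq2$ is such that $P_h=0$ for $H_0<h\leq H_0+6$, then $\fg$ lies in weights at most $H_0$, whatever $s$ is. The increasing sequence of semisimple algebras $\{\fp^{(s)},\fp^{(s)}\}$ therefore stabilizes at $\fs=\{\fp,\fp\}$. This ideal is non-degenerate, and its orthogonal complement is central by invariance of $\beta$.
\end{proof}

If $\fp$ is itself a split simple Lie algebra $\fg$, we say that the sequence is \emph{of type $\fg$}.

\subsection{Splitting off a factor}
The center of $\fp$ consists of fields that are coupled more weakly than $g$, and so far it may be infinite dimensional. To reach these fields, we show that a simple ideal of $\fs$ can be split off exactly at finite $N$.

\begin{prop}\label{prop:split}
Assume $g>0$. Then there is a simple ideal $\bigoplus_hP'_h\otimes S_h$ of $\fs$, and there are commuting subalgebras $V'^N,V''^N\subset V^N$, such that
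\[
\lim V'^N=F(P')\ ,\qquad\lim V''^N=F(P'')\ ,\qquad P'':=(P')^\perp\ .
\]
\end{prop}
\begin{proof}
We suppress the index $N$. It is enough to find commuting subalgebras with $P'\subset\lim V'$ and $P''\subset\lim V''$. The limits then contain $F(P')$ and $F(P'')$. They cannot be larger, since $V'\otimes V''$ is simple and thus embeds in $V$.

For $J\in V_{(1)}$ the zero mode $J_0$ is a skew-symmetric derivation of $V$. It therefore preserves the space of generators and their couplings.

\emph{The compact case.} Suppose that $\fs$ has a compact simple ideal $\fk=P'$. The Lie algebra $V_{(1)}$ is the orthogonal sum of its center and of compact simple ideals. Each simple ideal is fixed up to isometry by its type and one scale factor, so its limit in $\fp_1$ is either abelian or simple. Hence $\fk$ is the limit of simple ideals $\fk^N\subset V_{(1)}$ with structure constants of size $g$. For unit vectors $J\in\fk^N$, $J_0$ acts as $o(g)$ on the generators of any given weight that are orthogonal to $\fk^N$. The Casimir operator is bounded away from zero on non-trivial irreducible representations of $\fk$, so this action is trivial for large $N$. Together with (\ref{extremal}) this shows that these generators commute with $\fk^N$. We take $V'$ to be generated by $\fk^N$, and $V''$ to be its commutant.

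\emph{The split case.} Now suppose that all simple ideals $\fs_1,\dots,\fs_r$ are split, and write $\fs=\bigoplus_h P^{\fs}_h\otimes S_h$. Then $P_1^\fs=0$. Let $U$ be the commutant of $V_{(1)}$ in $V$. It satisfies $U_{(1)}=0$ and $U_{(2)}\subset P_2$. We proceed in four steps.

(a) \emph{We have $P^\fs\subset\lim U$.} On $P_h$ consider the quadratic form $g^{-2}\sum_{i,j}C(p,p_i,p_j)^2$, where $p_i,p_j$ run over an orthonormal basis of the generators of weight at most $H_0$. It is invariant under all $J_0$, and the kernel of its limit is the orthogonal complement of $P^\fs_h$. The eigenspaces whose eigenvalues do not tend to zero thus span a $V_{(1)}$-invariant subspace $P^{\fs,N}$ that converges to $P^\fs$.

Suppose some $J_0$ is non-zero on $P^{\fs,N}$. We normalize this restriction to have norm one and take the limit. The result is a non-zero derivation of $\fs$ that commutes with $\slt$. It is given by an $\slt$-invariant element of $\fs$, which contradicts $P^\fs_1=0$. So all $J_0$ vanish on $P^{\fs,N}$, and $P^{\fs,N}\subset U$ by (\ref{extremal}).

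(b) \emph{A Virasoro vector.} Let $e$ be a unit vector in $U_{(2)}$ that maximizes $C(e,e,e)$, and let $\lambda$ be the maximum. Since $C$ is symmetric on $U_{(2)}$, we have $e_0e=\lambda e$. Each $\fs_i$ contains the modes of a unit vector $e^i\in P_2$, unique up to sign, and these modes span $\varphi_i(\slt)$. With suitable signs,
\[
\lim g^{-1}C(p,p,p)=\sum_i\lambda_i\,(p,e^i)^3\qquad(p\in P_2)
\]
with all $\lambda_i>0$. On the unit sphere this cubic is maximal only at vectors $e^i$, and by (a) these lie in $\lim U$. So $\lambda\asymp g$, and after renumbering $e\to e^1$. As $U_{(1)}=0$, the vector $\omega':=2e/\lambda$ generates a Virasoro subalgebra \cite{Miy96}. We denote its modes by $L'_m$, and we let $P'$ be the space of generators belonging to $\fs_1$.

(c) \emph{The operator $L'_0$ converges to the grading operator of the factor $F(P')$ in $F(P')\otimes F(P'')$.} The map $L_m\mapsto\lim gL'_m$ is a non-zero equivariant homomorphism from $\slt$ to $\varphi_1(\slt)$, so it equals $\varphi_1$. Let $\Pi$ be the projection onto $P'$, and let $p\in P_h$. On wedge modes we get
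\[
\lim\,[L'_m,p_n]_P=\{\varphi_1(L_m),p_n\}=[L_m,(\Pi p)_n]\ .
\]
This says that $(\omega'*p)_P\to h\,\Pi p$. By (\ref{g2}), $(\omega'*p)_\cp=O(g)$. By (\ref{extremal}), the components of $\omega'*p$ are the only terms in the sum in (\ref{bracket}), even if $p_n$ is not a wedge mode. Therefore $[L'_0,p_n]\to-n(\Pi p)_n$ for all $n\in\Z$. Applying this to monomials proves the claim.

(d) \emph{Small eigenvalues vanish.} Since $P'_1=0$, the eigenvalues of $L_0'$ on each $V_{(n)}$ converge to elements of $\{0,2,3,\dots\}$. They are non-negative. Suppose that $L'_0v=\eta v$ with $v\neq0$, $\eta>0$ and $\eta\to0$. Then $(L'_{-1}v,L'_{-1}v)\geq2\eta(v,v)>0$, so $1+\eta$ is an eigenvalue on $V_{(n+1)}$, which is impossible. Hence $V'':=\ker L'_0$ converges to $F(P'')$.

We apply the same argument to the operators $L''_m=L_m-L'_m$ with $|m|\leq1$, restricted to $U$. The space $\lim U$ is annihilated by the positive modes of $P_1$, so it contains no excitations of weight one generators. By (c), the limiting spectrum of $L_0''$ on $U$ again omits $1$. The eigenvalues on $U$ that tend to $0$ are thus equal to $0$. By (a), $P'$ lies in $\lim U$, and it is annihilated by $\lim L_0''$. Therefore $P'\subset\lim V'$ for $V':=\ker L''_0$. The subalgebras $V'$ and $V''$ commute, which completes the proof.
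\end{proof}

In every fixed weight we have $V^N=V'^N\otimes V''^N$ for large $N$, so the generators of $V'^N$ are generators of $V^N$. In the split case it follows that $V'^N$ is of type $\fs_1$.

\subsection{The growth gap}
\begin{prop}\label{prop:decomp}
The space $P$ is finite dimensional. There is an orthogonal decomposition $P=\bigoplus_iP^i$, and there are mutually commuting subalgebras $V^N_i\subset V^N$ with $\lim V_i^N=F(P^i)$, such that for each $i$ either $P^i\subset P_1$, or $V^N_i$ is of type $\fg_i$ for a split simple Lie algebra $\fg_i$.
\end{prop}
\begin{proof}
We use induction on $N_1+N_2$. If $g>0$, we apply proposition~\ref{prop:split}. The space $P'$ is finite dimensional and contains a vector of weight $1$ or $2$. The $V''^N$ are unitary VOAs, and $P''$ has no tower. The induction hypothesis thus applies to them.

It remains to treat $g=0$, which includes the case $N_1+N_2=0$. By proposition~\ref{prop:uniform} and lemma~\ref{lem:est}(1), any given wedge mode of a generator vanishes on any given weight space for large $N$. Suppose that $p\neq0$ is a generator of weight $h\geq2$. Using (\ref{extremal}) we get $J_np=0$ for all $J\in V^N_{(1)}$ and $n\geq0$. Write the conformal vector as $\omega=\omega_P+\omega_\cp$. The vector $\omega_\cp$ is built from such $J$, so $(\omega_\cp)_0p=0$. Also $(\omega_P)_0p=0$, as $(\omega_P)_0$ is a wedge mode. This gives $hp=L_0p=0$, a contradiction. Hence $P=P_1$.
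\end{proof}

We can now drop the standing assumption of this section and state the result.

\begin{thm}\label{thm:tower}
Let $V^N$ be unitary VOAs that converge to $V^\infty=F(P)$. Then exactly one of the following holds:
\begin{enumerate}
\item $P$ is finite dimensional, and $\dim V^\infty_{(n)}\leq e^{O(\sqrt n)}$.
\item $P$ has a tower, and there is an $\epsilon>0$ such that $\log\dim V^\infty_{(n)}\geq\epsilon n^{2/3}$ for all large $n$.
\end{enumerate}
\end{thm}
\begin{proof}
If $P$ has no tower, it is finite dimensional by lemma~\ref{lem:mark} and proposition~\ref{prop:decomp}. The bound in (1) is the usual one for colored partitions.

If $P$ has a tower, then there is an $a>0$ such that for large $m$ there are at least $am^2$ creation modes of weight at most $m$. Put $m=\lceil(n/a)^{1/3}\rceil$ and choose $r=\lfloor n/m\rfloor\leq am^2$ of these modes. Their subsets give $2^r$ independent monomials of weight at most $n$. Since $L_{-1}$ is injective in positive weight, $\dim V^\infty_{(n)}\geq(2^r-1)/n$, and $r$ is of order $n^{2/3}$.
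\end{proof}

The conformal vectors are essential here: for unitary VAs, the constant sequence $F(P)$ realizes every spectrum. We also note that the proof gives no value for the length $K$ of the gaps in a tower, and that it says nothing about limits that do not factorize.

\section{An example: \texorpdfstring{$W$}{W}-algebras}\label{s:W}

\subsection{Principal \texorpdfstring{$W$}{W}-algebras}
Let $\fg$ be a split real simple Lie algebra with degrees $2=d_1<d_2\leq\dots\leq d_r$. For real $k\neq-h^\vee$, let $\cW^k(\fg)$ be the principal $W$-algebra over $\R$, and $\cW_k(\fg)$ its simple quotient. We use the following known facts.
\begin{itemize}
\item[(W1)] $\cW^k(\fg)$ is freely generated by fields $W^i$ of weights $d_i$. They can be chosen such that the coefficients of $W^i_{(n)}W^j$, $n\geq0$, in the monomial basis are rational functions of $k$ of size $O(1/k)$, and such that the terms of order $1/k$ are the Poisson brackets of the classical $W$-algebra in the highest weight gauge. The central charge is a rational function of $k$, asymptotic to a negative multiple of $k$. The Zhu algebra is commutative. See \cite[Chapters 15, 16]{FBZ04} and \cite{DSK06}.
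\item[(W2)] In the classical $W$-algebra the $W^i$ are quasiprimary, and the field independent terms of their brackets form a non-degenerate pairing. The linear terms, restricted to wedge modes, give the Lie algebra $\fg$ with its principal $\slt$ \cite{BW92}, \cite[Section 2]{FOT93}.
\item[(W3)] The Miura map is a graded homomorphism from $\cW^k(\fg)$ to the Heisenberg VA of a split Cartan subalgebra, with $j_1j'=(k+h^\vee)(j|j')\vac$ and $(\,|\,)$ positive definite \cite{FBZ04,Ara17}.
\end{itemize}
The conformal vector is a multiple of $W^1$ with a coefficient of order $k$. So $L_1$ has bounded matrix elements, and $L_1W^i=O(1/k)$ by (W2). We can therefore replace the $W^i$ by their quasiprimary parts without affecting (W1), and we do so.

\begin{lem}\label{lem:W}
For $k<-h^\vee$, $\cW_k(\fg)$ is unitary. For $k\to-\infty$ these VOAs converge to a factorizing limit, and they are of type $\fg$.
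\end{lem}
\begin{proof}
For unitarity we use the free field realization, as was done for $W_3$ in \cite{CTW19}. Given a real M\"obius VA of CFT type with $L_1V_{(1)}=0$, define a Hermitian form $B(a,b)$ on its complexification as the value at $(z_1,z_2)=(-i,i)$ of the vacuum component of $Y(\bar a,z_1)Y(b,z_2)\vac$. For $a,b\in Q_h$ this function is
\[
(-1)^h\frac{(a,b)}{(z_1-z_2)^{2h}}=\frac{(a,b)}{(2h-1)!}\int_0^\infty t^{2h-1}e^{-it(z_1-z_2)}dt\ ,
\]
and it vanishes for quasiprimaries of different weights. Taking derivatives, we see that $B$ is positive semidefinite if and only if $(\,,)$ is. Unlike $(\,,)$, the form $B$ does not involve $L_1$, so it is preserved by graded homomorphisms. For $k<-h^\vee$ the Heisenberg VA in (W3) is unitary. Hence $(\,,)$ is positive semidefinite on $\cW^k(\fg)$, and it is definite on $\cW_k(\fg)$.

Put $\tau=|k|^{-1/2}$ and $p^i=W^i/\tau$. By (W1), a monomial of length $l$ in the $p^i$ appears in $p^i_{(n)}p^j$, $n\geq0$, with a coefficient $O(\tau^l)$. All structure constants are thus rational in $\tau$ and regular at $\tau=0$, where by (W2) we obtain a generalized free field algebra with non-degenerate form. In each weight, $\cW^k(\fg)$ and $\cW_k(\fg)$ therefore agree for small $\tau$, and the limit is some $F(P)$.

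The generator part of $p^i$ is $p^i+O(\tau)$. The bracket of a wedge mode of $p^j$ with any fixed mode is $O(\tau)$, so replacing the $p^i$ by their generator parts changes the brackets of their wedge modes only by $O(\tau^2)$. By (W2), $g\asymp\tau$ and the limit Lie algebra is $\fg$.
\end{proof}

\subsection{Sharpness}
Lemma~\ref{lem:W} gives limits with growth $n^{1/2}$. Next consider $V^N=\cW_{k_N}(\mathfrak{sl}_N)$. We choose $k_N$ so negative that $V^N$ has one generator in each of the weights $2,\dots,N$, and that their couplings are at most $1/N$. By proposition~\ref{prop:lip} the limit is $\bigotimes_{h\geq2}F^h$. Its character is bounded by the generating function of plane partitions, so that $\log\dim V^\infty_{(n)}=O(n^{2/3})$. Both exponents in theorem~\ref{thm:tower} are thus optimal.

\section{Limits without a tower}\label{s:below}

\subsection{Uniqueness}
We now show that the examples of section~\ref{s:W} account for all the factors in proposition~\ref{prop:decomp}. Limits are again taken along an ultrafilter.

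\begin{lem}\label{lem:rigid}
Let $V^N$ be of type $\fg$, and let $H$ be the largest degree of $\fg$. For large $N$, the subalgebra generated by the vectors of weight at most $H$ is isomorphic to $\cW_k(\fg)$ for some $k<-h^\vee$.
\end{lem}
\begin{proof}
The space $V^N_{(2)}$ is spanned by the conformal vector, so $g=\sqrt{8/c_N}$ and $c_N\to\infty$. Choose $k_N\to-\infty$ such that $\tilde V^N=\cW_{k_N}(\fg)$ has central charge $c_N$. Both limit Lie algebras are $\fg$. Any two principal embeddings are related by an automorphism of $\fg$, and in both cases $\beta$ is normalized by $\beta(\varphi(L_0),\varphi(L_0))=g^2c_N/12$. We can therefore mark both sequences by $P$ in such a way that the forms
\[
f(x,y,z):=\beta([x,y],z)\in\Lambda^3\fp^*
\]
of $V^N$ and $\tilde f$ of $\tilde V^N$ satisfy $\lim f/g=\lim\tilde f/g=:f_0$.

Let $O(P)$ be the compact group of graded isometries of $P$, and give $\Lambda^3\fp^*$ an invariant inner product. We change the marking of $\tilde V^N$ by an element of $O(P)$ that minimizes the norm of $\delta:=f-\tilde f$. Then still $\delta=o(g)$, and $\delta$ is orthogonal to $\so(P)\cdot\tilde f$. The restrictions of $f$ and $\tilde f$ to $\fp_2$ are fixed up to sign by $c_N$, so $\delta$ vanishes on $\fp_2$.

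Suppose $\delta\neq0$, and let $\delta_0=\lim\delta/|\delta|$. We subtract the identities (\ref{jacobi}) for $V^N$ and $\tilde V^N$. On the right hand side the composite parts are $O(g^2)$ by (\ref{g2}). By proposition~\ref{prop:lip}, both they and the form $\beta$ differ by $O(|\delta|)$. The difference of the right hand sides is thus $O(g^2|\delta|)$. Dividing by $g|\delta|$ and taking the limit gives
\[
\sum_{\rm cyc}\big(\delta_0(\{x,y\},z,v)+\delta_0(\{z,v\},x,y)\big)=0\ ,
\]
which says that $\delta_0$ is a $3$-cocycle of $\fg$. As $H^3(\fg)$ is spanned by $f_0$, we have $\delta_0=\lambda f_0+d\nu$ with $\nu\in\Lambda^2\fg^*$, and we can take $\nu$ to be $\slt$-invariant. Using $\beta$, $\nu$ corresponds to an element $X\in\so(P)$, and $d\nu=\pm X\cdot f_0$. Since $\dim P_2=1$, $X$ vanishes on $P_2$, and restricting to $\fp_2$ shows that $\lambda=0$. So $\delta_0$ lies in $\so(P)\cdot f_0$ and is orthogonal to it, a contradiction.

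Thus $f=\tilde f$, and the couplings of generators of weight at most $H$ agree. For large $N$, $V^N$ has no generator of weight $h$ with $H<h<2H$. The operator products of these generators therefore close, and they are all the generators of the subalgebra in question. Theorem~\ref{thm:cubic} gives the isomorphism.
\end{proof}

\begin{thm}\label{thm:finite}
Let $V^N$ be unitary VOAs that converge to $F(P)$, where $P$ has no tower. Let $H$ be the largest weight in $P$, and let $\cW^N$ be the subalgebra generated by the vectors of weight at most $H$. For all sufficiently large $N$, $\cW^N$ is a tensor product of a current algebra and of $W$-algebras $\cW_{k_i}(\fg_i)$ with $k_i<-h_i^\vee$. For each $n$ we have $V^N_{(n)}=\cW^N_{(n)}$ once $N$ is large enough.
\end{thm}
\begin{proof}
The last statement holds because $V^N_{(n)}$ is spanned by monomials. By proposition~\ref{prop:decomp} and lemma~\ref{lem:rigid}, the set of $N$ for which $\cW^N$ has the stated form belongs to every non-principal ultrafilter. Its complement is therefore finite.
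\end{proof}

Together with lemma~\ref{lem:W}, this determines the possible spectra without a tower. The weights of the generators are the degrees of a reductive Lie algebra, where the center contributes degree one, and every such list occurs.

\subsection{Light matter}
A \emph{unitary module} of a unitary VOA is a complex module with a positive definite Hermitian form such that $a_n^\dagger=(-1)^ha_{-n}$ for $a\in Q_h$. We require that $L_0$ is diagonalizable with finite dimensional eigenspaces and has a lowest eigenvalue. If $V^N$ is the chiral algebra of a full conformal field theory, such modules describe the matter fields.

\begin{thm}\label{thm:matter}
Let $V^N$ be unitary VOAs of central charge $c_N$ that converge to $F(P)$, with $P_1=0$ and $\dim P_2=1$. Suppose that $V^N$ has a unitary module of lowest weight $\Delta_N>0$ with $\Delta_N/c_N\to0$. Then either $P=P_2$, or $P$ has a tower.
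\end{thm}
\begin{proof}
Suppose neither holds. By theorem~\ref{thm:finite}, after passing to a subsequence, $V^N$ contains $\cW_k(\fg)$ with the same conformal vector, where $\fg$ has rank at least two and $k=k_N\to-\infty$. We derive a contradiction from the norms of low level descendants, as in \cite{ACHMP18}. Let $v$ be a unit vector of lowest weight with $W^i_0v=u_iv$ for all $i$. The zero mode of a monomial of weight $d>0$ in the $W^i$ acts on $v$ by a polynomial in $u$. This polynomial has bounded coefficients, its degree is at most $d$ if $u_i$ is given degree $d_i$, and it vanishes at $u=0$, which corresponds to the vacuum.

We first show that $u\to0$. Let $\rho=\max(1,\max_i|u_i|^{1/d_i})$. The Cauchy--Schwarz inequality for $L_{-1}v$ and $W^i_{-1}v$ gives, using (W1),
\[
d_i^2|u_i|^2\leq2\Delta_N\,\|W^i_{-1}v\|^2\lesssim\frac{\Delta_N}{c_N}\,\rho^{2d_i-1}\ .
\]
If $\rho>1$, choosing $i$ with $|u_i|=\rho^{d_i}$ gives $\rho\lesssim\Delta_N/c_N$, which is impossible for large $N$. So $\rho=1$ and $u\to0$. Also $u\neq0$, since $\Delta_N>0$.

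By (W2) we can identify the span of the wedge modes of the $W^i$ with $\fg$, the bracket $\{\,,\}$ being the limit of the linear part of $|k|[\,,]$. Then $u$ is a functional on the Cartan subalgebra of zero modes. If $x$ is a complex combination of wedge modes $W^i_{-n}$ with fixed $n\geq1$, then
\[
0\leq|k|\,\|xv\|^2=u(\{x^\dagger,x\})+O\big(|u|^2+|u|/|k|\big)\ .
\]
A limit point $\lambda\neq0$ of $u/|u|$ therefore satisfies $\lambda(\{x^\dagger,x\})\geq0$.

The map $\dagger$ is an anti-linear anti-automorphism of $\fg_{\mathbb C}$ with $\varphi(L_m)^\dagger=\varphi(L_{-m})$. The modes of index $-n$ span the root spaces of height $n$. So $\dagger$ maps the root space of a positive root $\alpha$ to that of $-\alpha^*$, where $\alpha\mapsto\alpha^*$ is an additive involution that preserves the height. If $\alpha^*\neq\alpha$, then a root vector $x_\alpha$ is null for the semidefinite form $\lambda(\{x^\dagger,y\})$. It is then orthogonal to $x_{\alpha^*}$, which gives $\lambda(\alpha^\vee)=0$.

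Choose Chevalley generators $e_\alpha,f_\alpha$ for the simple roots such that $\varphi(L_{-1})=\sum e_\alpha$. The element $\{\varphi(L_1),\varphi(L_{-1})\}=2\varphi(L_0)$ is the sum of the positive coroots, so it equals $\sum r_\alpha\alpha^\vee$ with all $r_\alpha>0$. If $\alpha^*=\alpha$, it follows that $e_\alpha^\dagger=-r_\alpha f_\alpha$ and $\{e_\alpha^\dagger,e_\alpha\}=r_\alpha\alpha^\vee$. Hence $\lambda(\alpha^\vee)\geq0$ for all simple roots.

Now let $\alpha,\alpha'$ be adjacent simple roots. We claim that $\lambda((\alpha+\alpha')^\vee)\leq0$. If $*$ moves $\alpha+\alpha'$, or if it exchanges $\alpha$ and $\alpha'$, then this number is zero. If it fixes both, then $x=\{e_\alpha,e_{\alpha'}\}$ has $x^\dagger=r_\alpha r_{\alpha'}\{f_{\alpha'},f_\alpha\}$, and $\{x^\dagger,x\}$ is a negative multiple of $(\alpha+\alpha')^\vee$. This proves the claim.

Since $(\alpha+\alpha')^\vee$ is a combination of $\alpha^\vee$ and $\alpha'^\vee$ with positive coefficients, $\lambda$ vanishes on both. The rank is at least two, so every simple root has a neighbor. Hence $\lambda=0$, a contradiction.
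\end{proof}

\end{document}
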